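\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\cW{{\mathcal W}}
\def\gA{{\mathfrak A}}
\def\gB{{\mathfrak B}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\sW{{\mathsf W}}
\def\uone{{\rm U(1)}}
\def\vir{{\rm Vir}}
\def\Ad{\mathop{\rm Ad}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Free field realization of all representations\\ of the $\cW$-algebra nets on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

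\begin{document}
\maketitle

\begin{abstract}
We consider the net on the real line generated by the principal $\cW$-algebra of a simple Lie algebra of rank $r$, at the levels where the Miura realization has a real nonzero background charge. For $\cW_N$ these give all central charges $c>N-1$. We prove that every locally normal representation of this net extends to the net of $r$ $\uone$-currents, on the same Hilbert space and without enlarging the generated von Neumann algebra. The extension is unique if each current is required to be observable on the half-line to its right. We construct it by moving the singular point of the free field realization used by Carpi, Tanimoto and Weiner. As an application we find all KMS states and all ground states of these nets: at each temperature, the extremal ones are parametrized by a closed Weyl chamber.
\end{abstract}

\section{Introduction}

The Miura transformation expresses the generators of the principal $\cW$-algebra of a simple Lie algebra $\g$ of rank $r$ in terms of $r$ free currents \cite{FZ87,FL88,FF90}. Its classical version, for $\g=\mathfrak{sl}_N$, is the factorization
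\[
 \partial^N+w_2\partial^{N-2}+\cdots+w_N=(\partial-J_1)\cdots(\partial-J_N),
\]
and it is well understood when this can be inverted. Real functions $J_i$ exist precisely when the operator is disconjugate \cite{Coppel71}. For $N=2$ this amounts to the positivity of a Schr\"odinger operator, see \cite{KPST05}. The corresponding quantum problem is to decide which representations of the $\cW$-algebra come from unitary representations of the currents. On the circle only some of them do: the unitary Fock modules have lowest energy $h\geq\frac{c-r}{24}$, so for $c>r$ even the vacuum is missed.

On the real line there are many more representations, among them solitons and those given by thermal states. Here the problem is to extend a locally normal representation from a subnet to a larger net, and it has been the main obstacle in the study of equilibrium states. Completely rational nets have a unique KMS state at each temperature \cite{CLTW1}. In \cite{CLTW2}, the KMS states of the Virasoro net with $c=1$ were classified by extending them to a larger net, using a compact gauge group in the manner of \cite{AHKT77}. For $c>1$ no such group is available. Free fields then give families of KMS states \cite{CLTW2} and ground states \cite{Tanimoto18}, but these works leave their completeness open. Guido, Longo and Wiesbrock \cite{GLW98} extend representations coming from the circle to the dual net; their construction relies on normality on half-lines, which one cannot assume in general. We know of no extension result for arbitrary representations, and of no classification of equilibrium states for $\cW$-algebras of rank $r\geq2$ with $c>r$. In this paper we show that, whenever the background charge is real and nonzero, \emph{every} locally normal representation on the line comes from the currents, and in a canonical way.

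Our starting point is the idea by which Carpi, Tanimoto and Weiner \cite{CTW19} proved unitarity of the $\cW_3$-algebra for $c\geq2$. Building on \cite{BS90,Weiner08}, they shift a current in the Fateev--Zamolodchikov realization by a function with a pole at one point of the circle. The resulting fields fail to be symmetric only at that point, and the failure disappears on the subspace generated by the vacuum. (For unitarity of other principal $\cW$-algebras see \cite{KMP26}; we shall not need those results.) Thus the currents single out a point which the $\cW$-algebra does not see. It follows that this point can be \emph{moved}, and each position $y\in\RR$ gives another set of currents with the same $\cW$-fields.

We show that the invariant subspace is in fact dense in the Fock space. As a consequence, the currents attached to $y$, evaluated at $x<y$, are functions of the $\cW$-fields in the \emph{bounded} interval $(x,y)$. They therefore make sense in every locally normal representation, and we can let $y\to+\infty$. This imitates the construction of the principal solution of a disconjugate equation. Classically, the limit exists by monotonicity. In the quantum case we have a priori only weak limit points, which are completely positive maps, and the central step is to prove that locality forces them to be multiplicative. No assumption on energy or covariance of the representation is needed.

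Since the extension stays inside the original von Neumann algebra, it preserves the KMS and ground state conditions. We deduce that the extremal equilibrium states at inverse temperature $\beta\in(0,\infty]$ are labelled by a constant charge density $q\in\RR^r$ modulo the Weyl group, and have energy density
\[
 \frac{\pi r}{12\beta^2}+\frac{|q|^2}{2}.
\]
The questions of \cite{CLTW2,Tanimoto18} mentioned above concern the special case $\g=\mathfrak{sl}_2$. We do not treat $c\leq r$, and we do not give an explicit test for which representations of the currents occur as canonical extensions.

Section \ref{preliminaries} introduces the nets and the estimates that we need. In Section \ref{main} we prove the extension theorem (Theorem \ref{th:extension}) and then classify equilibrium states (Theorem \ref{th:kms}). Section \ref{outlook} lists some remaining questions. The proofs of the local energy estimates are deferred to Appendix \ref{appendix}.

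\section{Preliminaries}\label{preliminaries}

\subsection{Nets on the real line}

Intervals are open and bounded, and half-lines are open. We write $I\Subset L$ if $\overline I\subset L$. A {\bf net} $\B$ is an increasing family of von Neumann algebras $\B(I)$, indexed by intervals, such that the algebras of disjoint intervals commute. The norm closure of their union is the {\bf quasilocal algebra} $\gB$. A representation $\pi$ of $\gB$ is {\bf locally normal} if it is normal on each $\B(I)$. When $L$ is a half-line or $\RR$, we put
\[
 \B(L)=\bigvee_{I\Subset L}\B(I),\qquad \M_\pi(L)=\bigvee_{I\Subset L}\pi(\B(I)).
\]
We do not assume that $\pi$ extends normally to $\B(L)$.

Our nets carry an action $\tau$ of the translations. A {\bf $\beta$-equilibrium state} is a locally normal $\tau$-invariant state which is $\beta$-KMS if $0<\beta<\infty$, and which is a ground state if $\beta=\infty$. The latter means that the generator of translations in the GNS representation is positive.

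\subsection{The \texorpdfstring{$\uone$}{U(1)}-currents}\label{currents}

The facts in this subsection and the next are standard, see \cite{BMT88,BS90,CLTW2,Tanimoto18}. Let $\h$ be a Euclidean space of dimension $r$; we extend its scalar product $(\cdot,\cdot)$ bilinearly to $\h_\CC$. The currents $J(f)$, where $f$ is an $\h_\CC$-valued test function, satisfy
\[
 [J(f),J(g)]=i\int(f,g')\,dx .
\]
They act on the Fock space $\cH$, with vacuum vector $\Omega$ and vacuum state $\omega$. For $v\in\h$ we denote by $J^v$ the scalar field $f\mapsto J(fv)$. The Weyl operators $W(f)=e^{iJ(f)}$, with $f$ real and supported in $I$, generate an algebra $\A(I)$. This defines the {\bf current net} $\A$, with quasilocal algebra $\gA$.

Translations and dilations are implemented by unitaries fixing $\Omega$. We have $\tau_t=\Ad e^{itP}$ with $P\geq0$ and $\ker P=\CC\Omega$. For a half-line $L$, the modular group of $(\A(L),\Omega)$ consists of the dilations about the endpoint of $L$. The one-particle space is the tensor product of $\h_\CC$ with an irreducible representation of the translation-dilation group.

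Put $\D=C^\infty(P)$. A bounded operator $X$ is {\bf smooth} if $t\mapsto\tau_t(X)$ is smooth in norm; then $X\D\subset\D$. Each polynomial $a$ in the currents and their derivatives defines a {\bf Wick polynomial} field $a(x)$. We give $\partial^nJ^v$ the {\bf weight} $n+1$. For Schwartz functions $f$, the operators $a(f)$ preserve $\D$ and are bounded by powers of $1+P$. By Wick's theorem, the operator product expansions of the Heisenberg vertex algebra hold as short distance expansions of matrix elements between vectors of $\D$.

We have $\Ad W(g)(J(f))=J(f)+\int(g',f)\,dx$. Hence, for $q\in\h$, the shift $J\mapsto J+q$ defines an automorphism $\alpha_q$ of $\gA$, given on $\A(I)$ by $\Ad W(g)$ for any test function $g$ with $g'=q$ on $I$. An increasing diffeomorphism $\gamma$ defined near $\overline I$ gives an isomorphism $\theta_\gamma:\A(I)\to\A(\gamma I)$, with $J(f)\mapsto J(f\circ\gamma^{-1})$. If $\gamma$ is a M\"obius map, then $\omega\circ\theta_\gamma=\omega$.

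For $\beta\in(0,\infty]$, put $\lambda=2\pi/\beta$ and
\[
 \varphi^q=\omega\circ\theta_{\gamma_\lambda}\circ\alpha_q,\qquad
 \gamma_\lambda(x)=\frac{e^{\lambda x}-1}{\lambda},\quad \gamma_0(x)=x .
\]
These are quasi-free, clustering $\beta$-equilibrium states of $\gA$.

\subsection{The stress-energy tensor with a background charge}\label{stress}

Let $T^0=\frac12:\!(J,J)\!:$, and for $\kappa\in\h$ let $T^\kappa(h)=T^0(h)-J(h'\kappa)$. This is the real line form of the construction of Buchholz and Schulz-Mirbach, with the singular point at infinity. On $\D$ we have
\begin{align}
 i[T^\kappa(h),J(f)]&=-J(hf')+\int h'(\kappa,f')\,dx,\label{eq:TJ}\\
 i[T^\kappa(h),T^\kappa(g)]&=T^\kappa(h'g-hg')-\frac{c}{24\pi}\int h'''g\,dx,
 \qquad c=r+24\pi|\kappa|^2.\label{eq:TT}
\end{align}
The number $\|T^\kappa(h)\Omega\|^2$ equals $c$ times a factor depending only on $h$. For real test functions, $T^\kappa(h)$ and $J(f)$ are essentially self-adjoint on $\D$, and their exponentials preserve $\D$.

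Integration of \eqref{eq:TJ} gives isomorphisms $\theta^\kappa_\gamma:\A(I)\to\A(\gamma I)$ such that
\[
 \theta^\kappa_\gamma(J(f))=J(f\circ\gamma^{-1})-\int(\kappa,f)\frac{\gamma''}{\gamma'}\,dx,
 \qquad \theta^\kappa_\gamma\theta^\kappa_\delta=\theta^\kappa_{\gamma\delta}.
\]
On each local algebra, $\theta^\kappa_\gamma$ is implemented by a finite product of unitaries $e^{iT^\kappa(h)}$. For affine $\gamma$ it coincides with $\theta_\gamma$. For $\lambda>0$, the maps $\gamma_\pm(x)=\pm e^{\pm\lambda x}$ satisfy
\begin{equation}\label{eq:exp}
 \omega\circ\theta^\kappa_{\gamma_\pm}=\varphi^{\mp\lambda\kappa},\qquad
 \gamma_+=m\circ\gamma_-,\quad\text{where } m(x)=-1/x .
\end{equation}

Suppose that $r=1$, and let $\vir^\kappa(I)$ be generated by the unitaries $e^{iT^\kappa(h)}$ with $h$ supported in $I$. On the cyclic subspace of $\Omega$, this net is the restriction to $\RR$ of the Virasoro net with central charge $c$ \cite[Section 4]{BS90}, \cite[Section 5.3]{CLTW2}. In particular,
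\begin{equation}\label{eq:BSM}
 \omega\circ\theta^\kappa_\gamma=\omega\ \text{ on }\vir^\kappa(I)\quad\text{for M\"obius maps $\gamma$ without pole in }\overline I .
\end{equation}
For $\kappa\neq0$, this invariance fails on $\A(I)$.

\subsection{The \texorpdfstring{$\cW$}{W}-algebra nets}\label{wnets}

Let $\g$ be a simple Lie algebra and $\h$ its real Cartan subalgebra, identified with $\h^*$ so that long roots have squared length $2$. We denote by $\alpha_i$ the simple roots, by $\sW$ the Weyl group, and by $\rho,\rho^\vee$ the Weyl vector and covector. Fix a number $b$ such that either $b>0$, or $\g$ is simply laced, $|b|=1$ and ${\rm Re}\,b>0$. From now on
\[
 \kappa=\frac{b\rho^\vee+b^{-1}\rho}{\sqrt{2\pi}},\qquad T=T^\kappa .
\]
The vector $\kappa$ is real and strictly dominant, and $-\kappa\in\sW\kappa$. In the simply laced case $c=r+12(b+b^{-1})^2|\rho|^2$, which takes every value larger than $r$.

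Let $\cW$ be the image under the Miura map of the principal $\cW$-algebra of $\g$ at level $-h^\vee-b^2$, where $h^\vee$ is the dual Coxeter number. It is a vertex algebra of Wick polynomials. Put $v_i=\alpha_i/|\alpha_i|$ and $T_i=\frac12:\!(J^{v_i})^2\!:+\,(\kappa,v_i)\,\partial J^{v_i}$. We use only the following properties, for which see \cite{FF90}, \cite[Chapter 15]{FBZ04} and, for arbitrary levels, \cite{Genra20}.
\begin{itemize}
\item[(W1)] $T\in\cW$.
\item[(W2)] For each $i$, $\cW$ is contained in the vertex algebra generated by $T_i$ and the currents $J^v$ with $v\perp\alpha_i$.
\item[(W3)] For each homogeneous $p\in\CC[\h]^{\sW}$ of degree $d$, there is an element of $\cW$ of weight $d$ whose derivative-free part is $p(J)$.
\end{itemize}

The {\bf $\cW$-algebra net} $\B$ is defined as follows: $\B(I)$ is the von Neumann algebra generated by the closures of the finite sums $\sum_n a_n(f_n)$, with $a_n\in\cW$ and $f_n\in C_c^\infty(I)$. For $\g=\mathfrak{sl}_2$ this is the Virasoro net with $c>1$. For $\g=\mathfrak{sl}_3$, $\cW$ is the Fateev--Zamolodchikov realization used in \cite{CTW19}.

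Let $\B_i(I)\subset\A(I)$ be the algebra generated by the exponentials of the fields listed in (W2). With respect to $\h=\RR\alpha_i\oplus\alpha_i^\perp$, it is the tensor product of $\vir^{(\kappa,v_i)}(I)$ and the local algebra of $r-1$ currents.

\begin{lemma}\label{lm:net}
We have $\theta^\kappa_\gamma(\B(I))=\B(\gamma I)$, and $\B(I)\subset\B_i(I)$ for every $i$.
\end{lemma}
\begin{proof}
We begin with the inclusion (compare \cite[Theorem 8.1]{CKLW18}). Let $X\in\B_i(I)'$ and $I_0\Subset I$. Averaging $X$ over small translations, we approximate it strongly by smooth operators $X_0\in\B_i(I_0)'$. Such an $X_0$ commutes on $\D$ with the fields of (W2) in $I_0$. If it commutes with two Wick polynomials in $I_0$, then it commutes with their product, and hence with every coefficient of their operator product expansion. By (W2), it commutes on $\D$ with all fields of $\cW$ in $I_0$, and so with the closed operators generating $\B(I_0)$. The inclusion follows.

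By (W1), for $a\in\cW$ the commutator $[T(h),a(f)]$ is a finite sum of fields of $\cW$, of weight at most that of $a$, smeared with products of derivatives of $h$ and $f$. Integrating this relation on $\D$, we see that $\theta^\kappa_\gamma$ carries the generators of $\B(I)$ onto those of $\B(\gamma I)$.
\end{proof}

\subsection{Local energy estimates}

A general representation has no Hamiltonian, so we use a local substitute. For a test function $f$ and $p\in\RR$ we write $f_p(x)=f(x)e^{ipx}$. A quantity depending on $p$ is {\bf rapidly decreasing} if it is $O(p^{-n})$ for every $n$ as $p\to+\infty$.

\begin{lemma}\label{lm:energy}
For each interval $I$ there is a real test function $\chi$ and a constant $C_0$ such that $N=T(\chi)+C_0\geq1$ has the following properties. Here $\Phi$ stands for $T$ or $J^v$, and $\psi\in C^\infty(N)$.
\begin{itemize}
\item[(a)] For $f\in C_c^\infty(I)$, the operator $\Phi(f)$ preserves $C^\infty(N)$, and is essentially self-adjoint there if $f$ is real. The commutation relations hold on $C^\infty(N)$, and $\|\Phi(f)\psi\|\leq C\|f\|_{C^3}\|N\psi\|$.
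\item[(b)] For $f\in C_c^\infty(I)$, the norm $\|\Phi(f_p)\psi\|$ is rapidly decreasing.
\item[(c)] Let $x_0\in I$, $f\in C_c^\infty(\RR)$ and $f^\varepsilon(x)=f((x-x_0)/\varepsilon)$. Then $\|J^v(f^\varepsilon)^2\psi\|$ stays bounded as $\varepsilon\to0$.
\item[(d)] There is $k$ such that $\|N^{-k}X_\iota N^{-k}\|\to0$ for every bounded net $X_\iota$ in $\A(I)$ converging weakly to zero.
\end{itemize}
Statements (a)--(c) also hold in every locally normal representation of $\gA$.
\end{lemma}

The proof is given in Appendix \ref{appendix}. Note that $N$ is affiliated with a local algebra of $\B$.

\section{Extension of representations}\label{main}

\subsection{Weyl group symmetry and the singular point}

We first show that $\B$ does not see the position of the singular point. Since $\B$ is defined through unbounded operators, we derive this from \eqref{eq:BSM} and a symmetry of the states $\varphi^q$, which will be needed anyway.

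\begin{lemma}\label{lm:weyl}
For $\beta\in(0,\infty]$, $q\in\h$ and $w\in\sW$, the states $\varphi^q$ and $\varphi^{wq}$ agree on $\gB$.
\end{lemma}
\begin{proof}
It suffices to treat the simple reflections. The state $\varphi^q$ is a product state for $\h=\RR\alpha_i\oplus\alpha_i^\perp$. By Lemma \ref{lm:net} we may therefore assume $r=1$, and we must show that $\varphi^q=\varphi^{-q}$ on $\vir^\kappa(I)$. In this proof we let $\kappa$ vary over $\RR$.

Let $\beta<\infty$. Fix real test functions $h_1,\dots,h_n$ and consider the continuous function
\[
 G(\kappa,q)=\varphi^q\big(e^{iT^\kappa(h_1)}\cdots e^{iT^\kappa(h_n)}\big).
\]
The product $G(\kappa_1,q_1)G(\kappa_2,q_2)$ is the same expression for two currents, with background charge $(\kappa_1,\kappa_2)$ and charge density $(q_1,q_2)$. It does not change if one orthogonal matrix is applied to both vectors. Hence
\[
 G(z_1)G(z_2)=G\Big(\frac{z_1+z_2}{\sqrt2}\Big)G\Big(\frac{z_1-z_2}{\sqrt2}\Big),\qquad z_1,z_2\in\RR^2 .
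\]
We now argue as in the Kac--Bernstein characterization of Gaussians. Taking $z_2=0$ gives $G(z)G(0)=G(z/\sqrt2)^2$. So either $G=0$ identically, and we are done, or $G$ has no zeros. In the latter case $G=G(0)e^F$, with $F$ continuous and $F(0)=0$. Then $F(z)=2F(z/\sqrt2)$ and $F$ satisfies the parallelogram law, so $F$ is a complex quadratic form.

By \eqref{eq:exp} and \eqref{eq:BSM}, we have $G(\kappa,\lambda\kappa)=G(\kappa,-\lambda\kappa)$ for all $\kappa$. Thus the coefficient of $\kappa q$ in $F$ vanishes, and $G$ is even in $q$. The products occurring in $G$ span a weakly dense subalgebra of $\vir^\kappa(I)$, which proves the claim.

As $\lambda\to0$, the maps $\gamma_\lambda$ tend smoothly to the identity on compact sets. Hence the states $\varphi^q$ converge on each local algebra to those for $\beta=\infty$, and this case follows too.
\end{proof}

On $\A(I)$, the state $\varphi^q$ is given by a vector in $\D$. We use such a vector to evaluate $\varphi^q$ on Wick polynomials. For $a\in\cW$ and $f\in C_c^\infty(I)$, the value $\varphi^q(a(f))$ depends only on the restriction of $\varphi^q$ to $\B(I)$, because the closure of $a(f)$ is affiliated with this algebra.

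\begin{lemma}\label{lm:polynomials}
Fix $\beta$. For $a\in\cW$ we have $\varphi^q(a(f))=p_a(q)\int f\,dx$ with a polynomial $p_a$, and $\{p_a:a\in\cW\}=\CC[\h]^\sW$.
\end{lemma}
\begin{proof}
The automorphism $\alpha_q$ substitutes $J+q$ for $J$ in Wick polynomials. So $p_a$ is a polynomial, and it is $\sW$-invariant by Lemma \ref{lm:weyl}. If $a$ is as in (W3), then $p_a-p$ has degree less than $d$. Induction on the degree shows that all invariants occur.
\end{proof}

For $y\in\RR$, let $m_y(x)=1/(y-x)$. This maps $(-\infty,y)$ onto $(0,\infty)$.

\begin{lemma}\label{lm:moebius}
If $I\Subset(-\infty,y)$, then $\omega\circ\theta^\kappa_{m_y}=\omega$ on $\B(I)$.
\end{lemma}
\begin{proof}
By translation invariance we may take $y=0$, so that $m_y=m$. By \eqref{eq:exp}, we have $\omega\circ\theta^\kappa_m\circ\theta^\kappa_{\gamma_-}=\varphi^{-\lambda\kappa}$ and $\omega\circ\theta^\kappa_{\gamma_-}=\varphi^{\lambda\kappa}$. These states agree on $\gB$ because $-\kappa\in\sW\kappa$. Finally, $\theta^\kappa_{\gamma_-}$ maps $\B(\gamma_-^{-1}I)$ onto $\B(I)$.
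\end{proof}

\subsection{The \texorpdfstring{$\cW$}{W}-fields generate the whole Fock space}

In the algebraic Fock space, the $\cW$-fields generate a proper submodule. This changes upon completion.

\begin{proposition}\label{pr:cyclic}
The vector $\Omega$ is cyclic for $\gB$, and $\B(L)=\A(L)$ for every half-line $L$.
\end{proposition}
\begin{proof}
Let $e$ be the projection onto $\overline{\gB\Omega}$. It commutes with $\gB$, with translations and with dilations. So it preserves $\D$ and commutes there with the fields of $\cW$. The space $\overline{\B(L)\Omega}$ is invariant under a semigroup of translations, hence under all translations because $P\geq0$. It therefore equals $e\cH$. Since the modular group of $\A(L)$ preserves $\B(L)$, Takesaki's theorem \cite{Takesaki72} gives
\begin{equation}\label{eq:takesaki}
 e\A(L)e=\B(L)e .
\end{equation}
Thus it is enough to prove that $e=1$.

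Put $j(f)=eJ(f)e$. If the supports of $f$ and $g$ lie in disjoint half-lines, then $eW(sf)e$ and $eW(tg)e$ commute by \eqref{eq:takesaki}. Differentiating, we get $[j(f),j(g)]=0$ on $\D$.

We shall twice use the following form of the Reeh--Schlieder argument. Let $Y$ be an operator on $\D$ with an adjoint on $\D$, which commutes with the smooth local elements of some $\B(L)$. If $Y\Omega=0$, then the range of the adjoint is orthogonal to $e\cH$, and so $Ye=0$.

\paragraph{Step 1: the commutators of $j$ are scalars.}
This is an argument of L\"uscher--Mack type \cite{LM76}. Fix $v,w\in\h$. The vector-valued distribution $[j(fv),j(gw)]\Omega$ is translation covariant and supported on the diagonal. So it is, in a unique way, a finite sum $\sum_n\Psi_n(fg^{(n)})$, where each $\Psi_n$ is translation covariant. Write $\|\Psi_n(f)\|^2=\int|\hat f|^2d\mu_n$ with a positive tempered measure $\mu_n$. Dilation covariance gives
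\[
 \mu_n([-s,s])=s^{2-2n}\mu_n([-1,1]),\qquad s>0 .
\]
Hence $\Psi_n=0$ for $n\geq2$. Moreover $\mu_1$ is concentrated at $0$, so $\Psi_1$ takes values in $\CC\Omega$.

To treat $\Psi_0$, let $g$ equal $1$ near $0$ and put $g_R(x)=g(x/R)$. For large $R$ we have $\Psi_0(f)=[j(fv),j(g_Rw)]\Omega$. A given smooth $X\in\B(I)$ commutes with $J(g_Rw)$ as soon as $g_R$ is constant on $I$. Therefore, for real $f,g$ and large $R$,
\[
 \<X\Omega,\Psi_0(f)\>=\<j(fv)X\Omega,J(g_Rw)\Omega\>-\<XJ(g_Rw)\Omega,j(fv)\Omega\>.
\]
The vectors $J(g_Rw)\Omega$ are dilates of a one-particle vector and tend weakly to zero. Thus $\Psi_0=0$. By the Reeh--Schlieder argument, $[j(f),j(g)]$ is a multiple of $e$.

By Schur's lemma, the compression of $e$ to the one-particle space is given by a Hermitian operator $S$ on $\h_\CC$ with $0\leq S\leq1$. The vanishing of $\<\Omega,[j(fv),j(gw)]\Omega\>$ for separated supports shows that $S$ is real. We conclude that
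\[
 [j(f),j(g)]=i\int(f,Sg')\,dx\cdot e .
\]

\paragraph{Step 2: $S$ is invertible.}
Suppose that $Sv=0$ with $v\in\h$, so that $J(fv)\Omega\perp e\cH$ for all $f$. Take $\beta<\infty$ and an interval $I$. By \eqref{eq:exp}, the state $\varphi^{-\lambda\kappa}$ is given on $\A(I)$ by $\Psi=U^*\Omega$, where $U\in\gB$ is a product of exponentials of $T$ implementing $\theta^\kappa_{\gamma_+}$. Let $f,g\in C_c^\infty(I)$ be real, with $g'=1$ near the support of $f$. For $a\in\cW$,
\[
 (\partial_vp_a)(-\lambda\kappa)\int f\,dx=\<\Psi,i[J(gv),a(f)]\Psi\>.
\]
The vectors $a(f)\Psi$ and $a(f)^*\Psi$ lie in $e\cH$. On the other hand, $J(gv)\Psi$ is the sum of a real multiple of $\Psi$ and the vector $U^*J((g\circ\gamma_+^{-1})v)\Omega$, which is orthogonal to $e\cH$. So the right-hand side vanishes. By Lemma \ref{lm:polynomials}, every invariant polynomial has zero derivative in the direction $v$ at $-\lambda\kappa$. At a regular point the gradients of the invariants span $\h_\CC$, hence $v=0$.

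\paragraph{Step 3: $S\kappa=\kappa$.}
We compare $T$ with the Sugawara field of $j$. Put $k(f)=j(S^{-1/2}f)$. On $e\cH$ the field $k$ has the same commutators as $J$, and its annihilation part kills $\Omega$. So it has the same vacuum expectation values as $J$, and there is an isometry $\Gamma:\cH\to e\cH$ with
\[
 \Gamma J(f_1)\cdots J(f_n)\Omega=k(f_1)\cdots k(f_n)\Omega .
\]
Put $\tilde\kappa=S^{-1/2}\kappa$. By \eqref{eq:TJ}, the commutation relation between $T$ and $k$ is the same as that between $T^{\tilde\kappa}$ and $J$.

Choose a nonzero Schwartz function $h$ with Fourier transform supported in a half-line, such that $T(h)^*$ and $T^{\tilde\kappa}(h)^*$ annihilate $\Omega$. Commuting $T(h)$ to the left, we find
\[
 \<\Omega,k(f_1)\cdots k(f_n)T(h)\Omega\>=\<\Omega,J(f_1)\cdots J(f_n)T^{\tilde\kappa}(h)\Omega\>.
\]
This says that $\Gamma^*T(h)\Omega=T^{\tilde\kappa}(h)\Omega$. Taking norms, we get
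\[
 r+24\pi|S^{-1/2}\kappa|^2\leq r+24\pi|\kappa|^2 .
\]
As $S\leq1$, this forces $S\kappa=\kappa$.

\paragraph{Step 4: conclusion.}
By Step 3, $(1-e)J(f\kappa)\Omega=0$. The Reeh--Schlieder argument shows that $e$ commutes with $J(f\kappa)$ on $\D$. If $g'=1$ near the support of $f$, then $i[J(g\kappa),a(f)]=(\partial_\kappa a)(f)$, where $\partial_\kappa$ is the derivative in the direction $\kappa$ with respect to the undifferentiated currents. So $e$ commutes with the fields $\partial_\kappa^na$ for $a\in\cW$ and $n\geq0$.

Let $a$ be as in (W3). Its terms containing derivatives have at most $d-2$ undifferentiated factors. Hence $\partial_\kappa^{d-1}a$ is $(d-1)!$ times the current in the direction $\nabla p(\kappa)$. Since $\kappa$ is regular, these directions span $\h_\CC$. Thus $e$ commutes with all currents, and $e=1$.
\end{proof}

\subsection{Local completely positive maps are multiplicative}

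The next result will be applied to weak limits of representations. It holds on an arbitrary Hilbert space, where no vacuum vector is available.

\begin{proposition}\label{pr:rigidity}
Let $E$ be a unital completely positive map from $\gA$ to the bounded operators on a Hilbert space. Assume that
\begin{itemize}
\item[(i)] the restriction of $E$ to $\gB$ is a locally normal representation $\pi$;
\item[(ii)] $E(\A(I_1))$ and $E(\A(I_2))$ commute whenever $I_1$ and $I_2$ are disjoint.
\end{itemize}
Then $E$ is a locally normal representation of $\gA$.
\end{proposition}
\begin{proof}
By (i), $\gB$ lies in the multiplicative domain of $E$, so $E$ is a $\gB$-bimodule map. Fix an interval $I$ and take $N$ and $k$ from Lemma \ref{lm:energy}. We have
\[
 \pi(N^{-k})E(X)\pi(N^{-k})=E(N^{-k}XN^{-k}),
\]
and $\pi(N^{-k})$ has dense range by local normality of $\pi$. Lemma \ref{lm:energy}(d) now shows that $E$ is normal on $\A(I)$.

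It follows that the minimal Stinespring representation $\sigma$ of $E$ is locally normal. Write $E=e\sigma(\cdot)e$, where the projection $e$ commutes with $\sigma(\gB)$. We work in the representation $\sigma$ and omit it from the notation. In particular, $e$ commutes with $N$ and with $T(h)$. Fix a unit vector $v\in\h$, and for $f\in C_c^\infty(I)$ put
\[
 j(f)=eJ^v(f)e,\qquad \xi(f)=(1-e)J^v(f)e .
\]
It suffices to show that $\xi=0$ on $C^\infty(N)$. Indeed, as $I$ and $v$ are arbitrary, $e$ then commutes with all Weyl operators, and with $\sigma(\gA)$ by local normality.

\paragraph{Step 1: the defect in the commutator.}
Let $\psi\in eC^\infty(N)$ be a unit vector and define
\[
 D(f,g)=\<\xi(\bar f)\psi,\xi(g)\psi\>-\<\xi(\bar g)\psi,\xi(f)\psi\>
 =i\int fg'\,dx-\<\psi,[j(f),j(g)]\psi\>.
\]
Differentiating (ii) for Weyl operators, we see that this distribution is supported on the diagonal. It has finite order by Lemma \ref{lm:energy}(a). So $D(f,g)=\sum_{n=0}^Ku_n(fg^{(n)})$ with distributions $u_n$ on $I$.

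For real $f$, the expression
\begin{equation}\label{eq:D}
 D(f_p,f_{-p})=\|\xi(f_{-p})\psi\|^2-\|\xi(f_p)\psi\|^2
\end{equation}
is a polynomial in $p$, in which $p^K$ has the coefficient $(-i)^Ku_K(f^2)$. The last term in \eqref{eq:D} is rapidly decreasing by Lemma \ref{lm:energy}(b). The first satisfies
\[
 0\leq\|\xi(f_{-p})\psi\|^2\leq\|J^v(f_{-p})\psi\|^2=p\int f^2dx+\|J^v(f_p)\psi\|^2 .
\]
Since squares span $C_c^\infty(I)$, we get $u_n=0$ for $n\geq2$. Antisymmetry of $D$ then gives
\[
 D(f,g)=\frac i2\,t(fg'-f'g),\qquad t=-iu_1 .
\]
In particular $D(f_p,f_{-p})=p\,t(f^2)$, and the above bounds give $0\leq t(f^2)\leq\int f^2dx$. Every nonnegative test function is a limit of squares of test functions. Hence $t$ is a measurable function with $0\leq t\leq1$.

\paragraph{Step 2: the defect vanishes.}
Fix $x_0\in I$. For a local operator $Y$, let $Y^\varepsilon$ be its image under the map $x\mapsto x_0+\varepsilon x$. In the vacuum representation $Y^\varepsilon\to\omega(Y)1$ weakly as $\varepsilon\to0$, by locality and because dilations tend weakly to the projection onto $\Omega$. For small $\varepsilon$ we have $Y^\varepsilon\in\A(I)$, so the same convergence holds in $\sigma$.

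Let $f$ be a real test function and $X$ a local element of $\gB$. Then $(1-e)X^\varepsilon\psi=0$, and so
\[
 \limsup_{\varepsilon\to0}\|(1-e)W(f^\varepsilon v)\psi\|
 \leq\lim_{\varepsilon\to0}\|(W(fv)-X)^\varepsilon\psi\|=\|(W(fv)-X)\Omega\| .
\]
The last norm is taken in the Fock space, and by Proposition \ref{pr:cyclic} it can be made arbitrarily small. Thus the left-hand side is zero.

For $s>0$, Taylor's formula gives
\[
 \|\xi(f^\varepsilon)\psi\|\leq\frac1s\|(1-e)W(sf^\varepsilon v)\psi\|+\frac s2\|J^v(f^\varepsilon)^2\psi\| .
\]
Let first $\varepsilon\to0$ and then $s\to0$. By Lemma \ref{lm:energy}(c), we obtain $\xi(f^\varepsilon)\psi\to0$. Therefore $D(f^\varepsilon,g^\varepsilon)\to0$ for all real $f,g$. At a Lebesgue point $x_0$ of $t$, this limit equals $i\,t(x_0)\int fg'\,dx$. Hence $t=0$ almost everywhere, that is, $D=0$.

\paragraph{Step 3: conclusion.}
By Step 2 and \eqref{eq:D}, the norm $\|\xi(g_{-p})\psi\|=\|\xi(g_p)\psi\|$ is rapidly decreasing for real $g\in C_c^\infty(I)$. Let $f\in C_c^\infty(I)$. The scalar term of \eqref{eq:TJ} does not contribute to the off-diagonal corner, so
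\[
 i[T(f_p),\xi(g_{-p})]=-\xi(fg')+ip\,\xi(fg).
\]
Take the matrix element between $\psi'\in C^\infty(N)$ and $\psi$. The left-hand side is bounded by
\[
 \|T(f_p)^*\psi'\|\,\|\xi(g_{-p})\psi\|+\|J^v(g_{-p})^*(1-e)\psi'\|\,\|T(f_p)\psi\| .
\]
In each product, the first factor grows at most polynomially and the second is rapidly decreasing. Hence $\<\psi',\xi(fg)\psi\>=0$, and $\xi=0$.
\end{proof}

\subsection{The extension theorem}

We can now move the singular point to $y\in\RR$. By Lemma \ref{lm:moebius} and Proposition \ref{pr:cyclic}, there is a unitary $V_y$ on $\cH$ such that
\[
 V_yX\Omega=\theta^\kappa_{m_y}(X)\Omega,\qquad X\in\B(I),\ I\Subset(-\infty,y).
\]
It implements $\theta^\kappa_{m_y}$ on these algebras. Hence $V_y\B(x,y)V_y^*=\B(m_y(x),\infty)$ for $x<y$. Define
\[
 \eta_y(X)=V_y^*\,\theta^\kappa_{m_y}(X)\,V_y,\qquad X\in\A(I),\ I\Subset(-\infty,y).
\]
This is a homomorphism, and it is the identity on each $\B(I)$. Since $\A(L)=\B(L)$ for $L=(m_y(x_1),\infty)$, it satisfies
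\begin{equation}\label{eq:eta}
 \eta_y(\A(x_1,x_2))\subset\B(x_1,y),\qquad x_1<x_2<y .
\end{equation}
From $m_{y+t}(x+t)=m_y(x)$ we also get
\begin{equation}\label{eq:cov}
 \eta_{y+t}\circ\tau_t=\tau_t\circ\eta_y .
\end{equation}
By \eqref{eq:eta}, the operator $\eta_y(X)$ is a local element of $\gB$, so any representation of $\gB$ can be applied to it.

\begin{theorem}\label{th:extension}
Let $\pi$ be a locally normal representation of the $\cW$-algebra net $\B$ on a Hilbert space $\cH_\pi$. There is a unique representation $\pi_+$ of $\gA$ on $\cH_\pi$ such that
\begin{equation}\label{eq:right}
 \pi_+|_\gB=\pi,\qquad \pi_+(\A(x_1,x_2))\subset\M_\pi(x_1,\infty)\quad\text{for all }x_1<x_2 .
\end{equation}
It is locally normal, and for every local $X\in\gA$ we have, in the strong operator topology,
\begin{equation}\label{eq:limit}
 \pi_+(X)=\lim_{y\to+\infty}\pi(\eta_y(X)).
\end{equation}
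The representations $\pi$ and $\pi_+$ generate the same von Neumann algebra on each half-line $(x,\infty)$, and also on $\RR$.
\end{theorem}
\begin{proof}
Suppose that a unital completely positive map $E$ satisfies \eqref{eq:right} in place of $\pi_+$. Being a $\gB$-bimodule map, it sends $\A(x_1,x_2)$ into the commutant of $\M_\pi(x_2,\infty)$. By \eqref{eq:right}, it therefore satisfies condition (ii) of Proposition \ref{pr:rigidity}. So any such $E$ is a locally normal representation.

Choose an ultrafilter on $\RR$ converging to $+\infty$. For local $X$, let $E(X)$ be the weak limit of $\pi(\eta_y(X))$ along it. Then $E$ extends to a unital completely positive map on $\gA$, and it satisfies \eqref{eq:right} by \eqref{eq:eta}. This proves existence.

If $E_1$ and $E_2$ both satisfy \eqref{eq:right}, then so does $\frac12(E_1+E_2)$. Hence $\frac12(E_1(u)+E_2(u))$ is unitary for every unitary $u\in\gA$. Unitaries are extreme points of the unit ball, so $E_1=E_2$. This proves uniqueness.

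In particular, the limit does not depend on the ultrafilter. For a local unitary $u$, the unitaries $\pi(\eta_y(u))$ thus converge weakly to the unitary $\pi_+(u)$, and hence strongly. This gives \eqref{eq:limit}. The last assertion follows from \eqref{eq:right}.
\end{proof}

\begin{remark}
Formula \eqref{eq:limit} shows that two representations of $\gB$ have the same intertwiners as their extensions. So $\pi\mapsto\pi_+$ identifies the locally normal representations of $\B$ with a full subcategory of those of $\A$. It preserves irreducibility and the type of the generated von Neumann algebra. Letting the singular point tend to $-\infty$ instead, one obtains in the same way an extension $\pi_-$ adapted to left half-lines.
\end{remark}

\subsection{Thermal states and ground states}

We need the equilibrium states of the currents. For $\beta<\infty$ the following result goes back to \cite{RST70}, see also \cite[Section 4.2]{CLTW2}. We include a proof covering all $r$ and $\beta=\infty$.

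\begin{lemma}\label{lm:free}
Every $\beta$-equilibrium state $\varphi$ of $\gA$ has the form $\int_\h\varphi^q\,d\mu(q)$ with a probability measure $\mu$.
\end{lemma}
\begin{proof}
Put $F(f)=\varphi(W(f))/\varphi^0(W(f))$. For real test functions $f,g$, let $f^t=f(\cdot-t)$. The function $t\mapsto F(g+f^t)$ is the quotient of the values of $\varphi$ and $\varphi^0$ on $W(g)W(f^t)$, and also on $W(f^t)W(g)$. Up to a nonzero constant, $\varphi^0(W(g)W(f^t))$ equals $\exp(-\varphi^0(J(g)J(f^t)))$, where the exponent is bounded and analytic for $0<{\rm Im}\,t<\beta$.

If $\beta<\infty$, the KMS condition shows that $F(g+f^t)$ extends to a bounded entire function of period $i\beta$. If $\beta=\infty$, the two orderings give bounded analytic extensions to the two half-planes. In both cases the function is constant.

It follows that $F(g+(f^t-f)/t)=F(g)$. By local normality, we may let $t\to0$ and obtain $F(g-f')=F(g)$. Thus $F(f)=\hat F(\int f\,dx)$ for a continuous function $\hat F$ on $\h$.

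Take a real test function $g$ with integral $1$, and put $g_R(x)=R^{-1}g(x/R)$. The map $u\mapsto W(g_Ru)$ is a unitary representation of $\h$, and $\varphi^0(W(g_Ru))\to1$ as $R\to\infty$. So $\hat F(u)=\lim_R\varphi(W(g_Ru))$ is positive definite. Bochner's theorem gives the claim on Weyl operators, and local normality extends it to $\gA$.
\end{proof}

\begin{theorem}\label{th:kms}
Let $\beta\in(0,\infty]$ and let $\h_+$ be the closed dominant Weyl chamber. The map
\[
 \mu\longmapsto\int_{\h_+}\varphi^q|_\gB\,d\mu(q)
\]
is a bijection from the probability measures on $\h_+$ onto the $\beta$-equilibrium states of the $\cW$-algebra net. In particular, the extremal ones are the states $\varphi^q|_\gB$ with $q\in\h_+$, and these are mutually different.
\end{theorem}
\begin{proof}
Each such integral is a $\beta$-equilibrium state. Conversely, let $\varphi$ be one, with GNS representation $\pi$, cyclic vector $\Omega_\varphi$ and translations $U_\varphi(t)$. By \eqref{eq:cov} and \eqref{eq:limit},
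\[
 \pi_+\circ\tau_t=\Ad U_\varphi(t)\circ\pi_+ .
\]
So $\varphi_+=\<\Omega_\varphi,\pi_+(\cdot)\Omega_\varphi\>$ is a locally normal invariant state of $\gA$ extending $\varphi$. If $\beta=\infty$, it is a ground state because $U_\varphi$ has a positive generator. If $\beta<\infty$, the vector state of $\Omega_\varphi$ is KMS on $\M_\pi(\RR)$, and this algebra contains $\pi_+(\gA)$. In either case $\varphi_+$ is a $\beta$-equilibrium state. Lemmas \ref{lm:free} and \ref{lm:weyl} now show that $\varphi$ has the stated form.

It remains to recover $\mu$ from $\varphi$. Let $X_1,\dots,X_n$ be local elements of $\gB$. Translating them successively far apart, and using that each $\varphi^q$ is clustering, we see that $\varphi$ determines
\[
 \int_{\h_+}\varphi^q(X_1)\cdots\varphi^q(X_n)\,d\mu(q).
\]
The functions $q\mapsto\varphi^q(X)$ are bounded and continuous. By Lemma \ref{lm:polynomials} they separate the points of $\h_+$, since invariant polynomials do. The integrals of the unital $*$-algebra that they generate therefore determine $\mu$.
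\end{proof}

The energy density of $\varphi^q$ is $p_T(q)=\frac{\pi r}{12\beta^2}+\frac{|q|^2}2$. By \eqref{eq:exp}, the geometric KMS state of \cite{CLTW1} corresponds to $q=\lambda\kappa$. By Lemma \ref{lm:polynomials}, an extremal equilibrium state is determined by the densities of the fields of $\cW$. These take exactly the values attained at \emph{real} $q$.

In \cite{Tanimoto18}, a M\"obius covariant net is associated with a ground state representation $\pi$ by assigning to $(x_1,x_2)$ the algebra $\M_\pi(x_1,\infty)\cap\M_\pi(x_2,\infty)'$, and it is asked whether new models arise in this way. For the nets considered here they do not.

\begin{corollary}
For every extremal ground state of $\B$, the associated net is isomorphic to the current net $\A$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:kms} the state is clustering, so its GNS vector is the only translation invariant vector up to scalars. The same is then true for $\varphi_+$, and hence the measure of Lemma \ref{lm:free} for $\varphi_+$ is concentrated at a point $q$. Thus $\pi_+$ is equivalent to $\alpha_q$ on $\cH$, with GNS vector $\Omega$ and the original translations. Theorem \ref{th:extension} gives $\M_\pi(x,\infty)=\A(x,\infty)$. The claim follows from Haag duality of $\A$ on the real line \cite{BS90}.
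\end{proof}

\section{Outlook}\label{outlook}

Theorem \ref{th:extension} turns problems about representations of $\cW$-algebra nets into problems about free fields. The following questions seem to be the natural next ones.
\begin{itemize}
\item Is there an explicit criterion, in terms of the behaviour of the currents at $+\infty$, for a representation of $\A$ to be of the form $\pi_+$? It would be the quantum counterpart of the integral test for principal solutions.
\item For a representation coming from the circle, how is its lowest weight encoded in the relative position of $\pi_+$ and $\pi_-$?
\item Does the theorem extend to $\cW$-superalgebras, whose Miura realizations also involve free fermions and nonabelian currents?
\end{itemize}

\appendix

\section{Proof of the local energy estimates}\label{appendix}

We prove Lemma \ref{lm:energy}. Choose $\ell>|I|$ and a real test function $\zeta$ such that
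\[
 \zeta=1\text{ on }I,\qquad \sum_{m\in\ZZ}\zeta(x+m\ell)^2=1\text{ for all }x .
\]
Let $I_1$ be an interval containing the support of $\zeta$, and let $\chi\geq0$ be a test function equal to $1$ on $I_1$. We prove (a) and (b) for test functions supported in $I_1$.

All estimates in (a)--(c) will be bounds by $\|N^k\psi\|$ for some $k$, uniform in $\psi$. They therefore persist in multiples of the vacuum representation. A normal representation of a local algebra is contained in such a multiple, which gives the last assertion of the lemma.

\paragraph{Proof of (a).}
After a rotation of $\h$, the field $T$ is a sum of $r$ commuting fields of the kind considered in Section \ref{stress} for $r=1$. The quantum energy inequality of Fewster and Hollands \cite[Theorem 4.1]{FH05} applies to each of them. It gives, for test functions $h\geq0$,
\[
 T(h)\geq-\frac c{12\pi}\int\big((\sqrt h)'\big)^2dx .
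\]
Since $(h')^2\leq2h\|h''\|_\infty$, the right-hand side is at least $-C\|h\|_{C^2}$ when the support of $h$ lies in a fixed compact set. In particular we can choose $C_0$ with $N\geq1$.

For real $f\in C_c^\infty(I_1)$, apply the inequality to $\|f\|_\infty\chi\pm f$. This gives $\pm T(f)\leq C\|f\|_{C^2}N$ as forms on $\D$. Next, let $g$ be a test function with $g'=\pm fv$ near the support of $\chi$. Then
\[
 W(g)NW(g)^*=N\pm J^v(f)+\frac{|v|^2}2\int f^2dx\geq0 .
\]
By homogeneity in $f$, we get $\pm J^v(f)\leq C\|f\|_{C^2}N$ as well.

By \eqref{eq:TJ} and \eqref{eq:TT},
\begin{equation}\label{eq:N}
 [N,\Phi(f)]=i\Phi(f'),\qquad f\in C_c^\infty(I_1).
\end{equation}
So all iterated commutators with $N$ obey similar form bounds. The domain $\D$ is invariant under $N$ and $e^{itN}$, hence it is a core for every power of $N$. The commutator theorem and the lemmas preceding it in \cite[Section X.5]{RS75} now show that $\Phi(f)$ is essentially self-adjoint on every core for $N$, and that
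\[
 \|N^k\Phi(f)\psi\|\leq C_k\|f\|_{C^{k+3}}\|N^{k+1}\psi\| .
\]
The commutation relations extend to $C^\infty(N)$ by continuity.

\paragraph{Proof of (b).}
Equation \eqref{eq:N} can be written as $(N+p)\Phi(f_p)=\Phi(f_p)N+i\Phi((f')_p)$. Iterating it, we obtain
\[
 (N+p)^n\Phi(f_p)=\sum_{m=0}^n\binom nm i^m\,\Phi\big((f^{(m)})_p\big)N^{n-m}.
\]
For $n\geq k$ and $p>0$ we have $\|N^k(N+p)^{-n}\|\leq p^{k-n}$. Hence, for $p$ bounded away from zero,
\begin{equation}\label{eq:decay}
 \|N^k\Phi(f_p)\psi\|\leq C\,p^{k+3-n}\,\|N^{n+1}\psi\| .
\end{equation}

\paragraph{Proof of (c) and (d).}
We wrap the currents near $I$ around a circle, using the device familiar from local trigonometric bases. If $u,w$ are smooth $\h$-valued functions with $u(x+\ell)=-u(x)$ and $w(x+\ell)=-w(x)$, then the choice of $\zeta$ gives
\[
 \int_\RR\big(\zeta u,(\zeta w)'\big)\,dx=\int_0^\ell(u,w')\,dx .
\]
Let $e_1,\dots,e_r$ be an orthonormal basis of $\h$. For $n\in\ZZ+\frac12$ with $n>0$, put $p_n=2\pi n/\ell$ and
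\[
 a_{n,s}=(\ell p_n)^{-1/2}J(\zeta_{p_n}e_s).
\]
By the above identity, these operators and their adjoints satisfy the canonical commutation relations. Applying \eqref{eq:decay} once or twice, we find $k$ such that
\begin{equation}\label{eq:number}
 \sum_{n,s}(1+p_n)\|a_{n,s}\psi\|^2+\sum_{n,s,n',s'}\|a_{n,s}a_{n',s'}\psi\|^2\leq C\|N^k\psi\|^2 .
\end{equation}
In particular, the number operator $\mathcal N$ of these oscillators is densely defined as a form. Their representation is therefore a multiple of the Fock representation \cite[Theorem 5.2.14]{BR97}. So $\cH=\mathcal F\otimes\mathcal K$, with the oscillators acting on their Fock space $\mathcal F$. By \eqref{eq:number}, $\|(1+\mathcal N)\psi\|\leq C\|N^k\psi\|$.

A test function $f$ supported in $I$ equals $\zeta$ times its antiperiodic extension. Expanding the latter in a Fourier series, we see that $J(f)$ is a field operator on $\mathcal F$. For real $f$, its one-particle norm is given by $\|f\|_{\mathcal F}^2=\ell^{-1}\sum_{n>0}p_n|\hat f(p_n)|^2$, where $\hat f(p)=\int f_p\,dx$. In particular, $\A(I)$ acts on the first tensor factor only.

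The standard Fock space estimate reads
\[
 \|J(f)^2\psi\|\leq C\|f\|_{\mathcal F}^2\,\|(1+\mathcal N)\psi\| .
\]
The numbers $\|f^\varepsilon v\|_{\mathcal F}^2$ are Riemann sums of a convergent integral, so they stay bounded as $\varepsilon\to0$. This proves (c) for real $f$, and the complex case follows by polarization and the commutation relations.

Finally, let $Q_R$ be the spectral projection of $\sum_{n,s}p_na_{n,s}^*a_{n,s}$ for $[0,R]$. It is a finite rank projection on $\mathcal F$, tensored with the identity. By \eqref{eq:number}, $\|(1-Q_R)N^{-k}\|\leq CR^{-1/2}$. Therefore, for $X\in\A(I)$,
\[
 \|N^{-k}XN^{-k}\|\leq\|Q_RXQ_R\|+2CR^{-1/2}\|X\| .
\]
For fixed $R$, the first term tends to zero along any net converging weakly to zero. This proves (d).\qed

\end{document}
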